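\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}(2n,\mathbb{C})}
\newcommand{\Sp}{\mathrm{Sp}(2n,\mathbb{C})}

\title[A short proof of invariance of KLV polynomials]{A short proof of combinatorial invariance of Kazhdan-Lusztig-Vogan polynomials for fixed point free involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fixed point free involutions in $S_{2n}$ parametrise the $\Sp$-orbits on the flag variety of $\SL$. Abdallah and Hultman showed that the corresponding Kazhdan-Lusztig-Vogan polynomials are preserved by every poset isomorphism between upper Bruhat intervals of such involutions. We give a short proof based on a dichotomy. Either the isomorphism intertwines conjugation by one descent with conjugation by another, so that it respects the defining recurrence, or both intervals are covered by an elementary product formula.
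\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached a polynomial to each Bruhat interval of a Coxeter group. According to the combinatorial invariance conjecture of Dyer and Lusztig, it depends only on the interval as an abstract poset. After work of du Cloux \cite{dC} and Brenti \cite{Br}, isomorphisms of lower intervals were shown to preserve these polynomials by Brenti, Caselli and Marietti \cite{BCM} and by Delanoy \cite{De}. A proof of the whole conjecture, using sheaves on moment graphs, appears in the recent preprint \cite{OA}.

Kazhdan-Lusztig-Vogan (KLV) polynomials \cite{LV,Vo} play the same role for the orbits of a symmetric subgroup on a flag variety. For the subgroup $\Sp$ of $\SL$, they are indexed by pairs from the set $F_{2n}$ of fixed point free involutions in $S_{2n}$. Let $\br(F_{2n})$ be this set with the Bruhat order, and let $w_0$ be its maximum, the reverse permutation. This poset can have three-element intervals, so the results on Coxeter groups do not apply to it. Our purpose is to give a simpler proof of the following theorem.

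\begin{theorem}[Abdallah and Hultman \cite{AH}]\label{th:main}
Let $u,u'\in F_{2n}$, and let $f$ be a poset isomorphism from the interval $[u,w_0]$ of $\br(F_{2n})$ to the interval $[u',w_0]$. Then $P_{v,u}=P_{f(v),u'}$ for every $v\in[u,w_0]$.
\end{theorem}

The KLV polynomials are determined by auxiliary $Q$-polynomials, which obey a recurrence involving conjugation by a simple transposition. Following Brenti's method, Abdallah and Hultman abstract these conjugations to \emph{special partial matchings} and prove that every such matching may be used in the recurrence. For this they describe the matchings that are not conjugations, find for each a conjugation commuting with it, and verify the recurrence case by case. Their matchings were later placed in the general theory of pircons \cite{Ma3,CM1}. For recent work on special matchings in the symmetric group, see \cite{CM2}.

We study the isomorphism $f$ directly, and use the freedom to choose which conjugation to apply. The involutions are divided into \emph{wide} and \emph{narrow} ones. For wide $u$, we find a simple transposition $s$, admissible in the recurrence for $u$, such that
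\[
f(sxs)=s'f(x)s'\qquad\text{for all }x\in[u,w_0]
\]
and some simple transposition $s'$. Thus $f$ carries the ordinary recurrence for $u$ to the ordinary recurrence for $u'$, and no new recurrence has to be justified. For narrow $u$, the $Q$-polynomials are products of factors that can be read off from the poset. The assertion of \cite{AH} about arbitrary special partial matchings is therefore not needed, and we do not reprove it.

The new ingredient is this dichotomy, and in particular Proposition~\ref{pr:wide}. The supporting statements have earlier sources. Proposition~\ref{pr:covers}, by which an involution is determined by the elements it covers, is Lemma~3.2 and Proposition~3.5 of \cite{AH}; we give a different proof. Propagating information from low ranks, as in Proposition~\ref{pr:propagate}, is a technique from \cite{dC,Br} that is also used in \cite[Proposition~4.5]{AH}. The product formula in Lemma~\ref{le:narrow} is a form of Marietti's formula for Boolean elements \cite{Ma1,Ma2}. All three are proved here. We take for granted only standard facts about the Bruhat order and the recurrences that determine the polynomials.

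Section~\ref{se:prel} fixes notation and states those facts. Section~\ref{se:structure} treats covers and wide elements, and Section~\ref{se:iso} produces the pair $s,s'$. The product formula and the proof of Theorem~\ref{th:main} occupy Section~\ref{se:KLV}.

\section{Preliminaries}\label{se:prel}

We assume $n\ge2$, since $F_2$ has only one element. Write $F=F_{2n}$ and $[k]=\{1,\dots,k\}$. Let $S=\{s_1,\dots,s_{2n-1}\}$ with $s_i=(i\ \,i+1)$, and let $\ell$ be the length function of $S_{2n}$. For a transposition $t$, put $x^t=txt$.

\subsection{Arcs and the reversed order}

We regard $x\in F$ as the set of its $n$ \emph{arcs} $\{i,x(i)\}$. Two arcs are nested, crossing or separated, according as they have the relative position $14|23$, $13|24$ or $12|34$.

It is convenient to reverse the Bruhat order. We write $x\preceq y$ if $x\ge y$, and from now on covers and atoms in $F$ refer to $\preceq$. The minimum is $e=w_0$. Set
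\[
I(w)=\{x\in F\mid x\preceq w\},\qquad C(x)=\{y\in F\mid x\text{ covers }y\}.
\]
So $I(u)$ is the interval $[u,w_0]$ of Theorem~\ref{th:main}, turned upside down. The poset $(F,\preceq)$ is graded with rank function $\rho(x)=(\ell(w_0)-\ell(x))/2$; see \cite{RS,CCT}. Counting non-inversions for each pair of arcs gives
\begin{equation}\label{eq:rank}
\rho(x)=\#\{\text{crossing pairs}\}+2\,\#\{\text{separated pairs}\}.
\end{equation}

Let $r_{kl}(x)=|\{i\le k\mid x(i)\le l\}|$. The usual comparison criteria \cite[Theorems~2.1.5 and~2.6.3]{BB} take the following form.

\begin{theorem}\label{th:crit}
For $x,y\in S_{2n}$, we have $x\ge y$ if and only if $r_{kl}(x)\le r_{kl}(y)$ for all $k$ and $l$. It is enough to check this for all $l$ and those $k$ with $x(k)<x(k+1)$.
\end{theorem}

In particular, when comparing two elements of $F$ we may delete common arcs and renumber the remaining points. Call $y$ a \emph{flip} of $x$ if they have exactly $n-2$ arcs in common. As $F_4$ is a chain, $x$ is comparable with each of its flips.

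\subsection{Conjugation by a generator}

Let $s=s_i$. Then $x^s\prec x$ if $x(i)<x(i+1)$, $x^s=x$ if $\{i,i+1\}$ is an arc of $x$, and $x^s\succ x$ otherwise. If $x^s\ne x$, then $x^s$ is a flip of $x$ and their ranks differ by one. We call $s$ a \emph{descent} of $x$ if $x^s\prec x$. Every $x\neq e$ has a descent. Put
\[
U_s(x)=\{y^s\mid y\in C(x),\ y^s\succ y\}.
\]
The next lemma collects well-known consequences of the lifting property.

\begin{lem}\label{le:lift}
Let $x,w\in F$ and $s\in S$.
\begin{enumerate}[\rm(i)]
\item If $s$ is a descent of $w$ and $x\preceq w$, then $x^s\preceq w$.
\item If $x^s=x$, then $U_s(x)=\emptyset$.
\item If $x^s\succ x$, then $C(x^s)=\{x\}\cup U_s(x)$.
\item Every element of $C(x)$ is a flip of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=s_i$ and write $\{x,x^s\}=\{x^-,x^+\}$ with $x^-\preceq x^+$. We first show that $x\mapsto x^-$ and $x\mapsto x^+$ preserve order. By the lifting property of $S_{2n}$ \cite[Proposition~2.2.7]{BB}, used on both sides, the Bruhat-greatest and Bruhat-least elements of $\{x,sx,xs,sxs\}$ depend monotonically on $x$. The greatest is $x^-$. The least is $x^+$, unless $x^s=x$. In that case it is $xs$, whose numbers $r_{kl}$ are those of $x$ except that $r_{ii}$ is larger by one. Since $r_{ii}$ is even on $F$, the numbers $r_{kl}(x^+)$ always arise from those of the least element by rounding $r_{ii}$ down to an even integer. So $x^+$ is monotone too.

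Now (i) holds because $x^s\preceq x^+\preceq w^+=w$. Suppose $x^s\succeq x$, and let $y\in C(x)$ satisfy $y^s\succ y$. Then $y^s=y^+\preceq x^s$ and $\rho(y^s)=\rho(x)$. If $x^s=x$, this gives $y^s=x$ and hence $y=x$, which is absurd. If $x^s\succ x$, it gives $y^s\in C(x^s)$. Conversely, if $x^s\succ x$ and $z\in C(x^s)$, then $z^-\preceq x$. Comparing ranks, either $z=x$, or $z^-=z^s\in C(x)$ and $z\in U_s(x)$. This proves (ii) and (iii). Part (iv) follows from (iii) by induction on the rank.
\end{proof}

\subsection{A copy of $S_n$}\label{ss:Sn}

Identify $\pi\in S_n$ with the element of $F$ whose arcs are $\{i,2n+1-\pi(i)\}$, $i\in[n]$. This identifies $S_n$ with the order ideal
\[
\Sn=\{x\in F\mid r_{nn}(x)=0\}.
\]
By Theorem~\ref{th:crit} and \eqref{eq:rank}, $\preceq$ and $\rho$ restrict to the Bruhat order and the length function of $S_n$. In particular the subword property \cite[Theorem~2.2.2]{BB} is available in $\Sn$. Products of elements of $\Sn$ are always taken in $S_n$, whose simple transpositions we denote by $\sigma_1,\dots,\sigma_{n-1}$. For $x\in\Sn$ and $j<n$,
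\begin{equation}\label{eq:sides}
x^{s_j}=x\sigma_j,\qquad x^{s_{2n-j}}=\sigma_jx.
\end{equation}

\subsection{Kazhdan-Lusztig-Vogan polynomials}

We use the following description from \cite[Section~5]{Hu}, which specialises Vogan's formulas \cite{Vo}. It is stated there in terms of the elements $w_0x$, $x\in F$.

\begin{prop}\label{pr:rec}
Define polynomials $Q_{u,w}$ by $Q_{w,w}=1$, by $Q_{u,w}=0$ for $u\not\preceq w$, and by
\begin{equation}\label{eq:Q}
Q_{u,w}=\begin{cases}
Q_{u^s,w^s}&\text{if }u^s\prec u,\\
qQ_{u^s,w^s}+(q-1)Q_{u,w^s}&\text{if }u^s\succ u,\\
qQ_{u,w^s}&\text{if }u^s=u,
\end{cases}
\end{equation}
where $s$ is a descent of $w$. The result does not depend on the choice of $s$. The KLV polynomials $P_{u,w}$, $u\preceq w$, are uniquely determined by $P_{w,w}=1$, the bound $\deg P_{u,w}<(\rho(w)-\rho(u))/2$ for $u\prec w$, and
\begin{equation}\label{eq:P}
q^{\rho(w)-\rho(u)}P_{u,w}(q^{-1})=\sum_{u\preceq v\preceq w}Q_{u,v}(q)P_{v,w}(q).
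\end{equation}
\end{prop}

\section{Structural properties of $F_{2n}$}\label{se:structure}

We begin by showing that the elements covered by $x$ disturb every arc that contributes to $\rho(x)$.

\begin{lem}\label{le:arc}
If an arc $A$ of $x$ belongs to every element of $C(x)$, then $A$ is nested with every other arc of $x$.
\end{lem}

\begin{proof}
Call $(i,j)$ a \emph{rise} if $i<j$ and $x(i)<x(j)$. The ends of a rise lie on different arcs, and two arcs are joined by a rise exactly when they are not nested. Suppose that some rise has an end on $A$, and choose such a rise $(i,j)$ with $j-i$ minimal.

Let $i<k<j$. We cannot have $x(i)<x(k)<x(j)$, since both $(i,k)$ and $(k,j)$ would be rises. We cannot have $x(k)=i$ or $x(k)=j$ either, since $(k,j)$ or $(i,k)$, respectively, would be a shorter rise joining the same two arcs.

Put $t=(i\ j)$. By the first observation and \cite[Lemma~2.1.4]{BB}, $xt$ covers $x$ in the Bruhat order of $S_{2n}$. Hence so does $tx=(xt)^{-1}$. By the second observation, $tx$ agrees with $x$ on $\{i,\dots,j\}$, so $txt$ covers $tx$ for the same reason. Thus $x^t\in C(x)$. But $A$ is not an arc of $x^t$.
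\end{proof}

This reduces the next statement to a look at $F_6$.

\begin{prop}\label{pr:covers}
If $\rho(x)\ge3$, then $|C(x)|\ge2$, and no $y\ne x$ satisfies $C(y)=C(x)$.
\end{prop}

\begin{proof}
If $C(x)=\{z\}$, then $z$ contains all but two arcs of $x$. By Lemma~\ref{le:arc}, these two form the only pair that is not nested, and $\rho(x)\le2$ by \eqref{eq:rank}.

Suppose that $y\neq x$ and $C(y)=C(x)$. A flip of an element $z$ is determined by either of its two new arcs. Hence an arc common to $x$ and $y$ belongs to every $z\in C(x)$, and so it is nested with all other arcs of $x$ and of $y$. Delete the common arcs from $x$, $y$ and the elements they cover. This preserves the ranks of $x$ and $y$ and the equality $C(x)=C(y)$, so we may assume that $x$ and $y$ have no common arc. Each $z\in C(x)$ then shares $n-2$ arcs with $x$ and $n-2$ other arcs with $y$. Thus $n\le4$, while $n\ge3$ because $\rho(x)\ge3$.

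Let $n=4$ and $z\in C(x)$. We can write $z=\alpha\cup\beta$, $x=\alpha\cup\beta'$ and $y=\alpha'\cup\beta$, where $\alpha,\alpha'$ are matchings of four of the points and $\beta,\beta'$ are matchings of the other four. The only other common flip of $x$ and $y$ is $z'=\alpha'\cup\beta'$. But $z\prec y$ gives $\alpha\prec\alpha'$, and therefore $x\prec z'$. Hence $C(x)=\{z\}$, a contradiction.

For $n=3$, there is one element of rank six, and those of ranks two to five are listed below. Elements of consecutive ranks form a cover precisely when they share an arc. The braces give the columns of the covered elements.
\[
\begin{array}{c|lll}
\rho=5&13|24|56\ \ \{1,3\}&12|35|46\ \ \{2,3\}&\\
\rho=4&14|23|56\ \ \{1,3\}&12|36|45\ \ \{1,2\}&13|25|46\ \ \{1,2,3\}\\
\rho=3&14|25|36\ \ \{1,2\}&13|26|45\ \ \{1,3\}&15|23|46\ \ \{2,3\}\\
\rho=2&14|26|35&15|24|36&16|23|45
\end{array}
\]
No set is repeated within a row.
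\end{proof}

We turn to the dichotomy on which the proof rests.

\begin{defn}
For $j\in[2n-1]$, let $d_j(x)=r_{j,2n-j}(x)$. We call $x\in F$ \emph{wide} if $d_j(x)\ge2$ for some $j$, and \emph{narrow} otherwise.
\end{defn}

The functions $d_j=d_{2n-j}$ are order preserving, and $d_1\le1$. The number $d_n(x)$ is even, and it vanishes exactly on $\Sn$. So the narrow elements form an order ideal contained in $\Sn$. For $\pi\in S_n$ and $j<n$,
\begin{equation}\label{eq:d}
d_j(\pi)=|\{i\le j\mid\pi(i)>j\}|.
\end{equation}

Width is witnessed by certain small elements. Let $c=\sigma_{n-1}^{s_n}$; it arises from $e$ by replacing the two innermost arcs with $\{n-1,n\}$ and $\{n+1,n+2\}$. For $2\le j\le n-2$, let
\[
g_j=\sigma_j\sigma_{j-1}\sigma_{j+1}\sigma_j=(j-1\ \,j+1)(j\ \,j+2)\in\Sn.
\]

\begin{lem}\label{le:wide}
Let $w\in F$.
\begin{enumerate}[\rm(i)]
\item If $d_n(w)\ge2$, that is, if $w\notin\Sn$, then $c\preceq w$.
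\item If $2\le j\le n-2$ and $d_j(w)\ge2$, then $g_j\preceq w$.
\item If $w$ is wide, then it has a descent $s_j$ with $d_j(w)\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be $c$ or $g_j$, viewed as a permutation of $[2n]$. Then $g(k)<g(k+1)$ only for $k=n$ in the first case, and only for $k\in\{j,2n-j\}$ in the second. For each such $k$,
\[
g([k])=\{2n-k-1,\,2n-k\}\cup\{2n-k+3,\dots,2n\}.
\]
Among the $k$-subsets of $[2n]$ with at least two elements in $[2n-k]$, this one is entrywise largest. So $d_k(w)\ge2$ implies $r_{kl}(g)\le r_{kl}(w)$ for all $l$, and Theorem~\ref{th:crit} gives (i) and (ii).

For (iii), put $d_0=0$. From the definition, $d_j(w)\ge d_{j-1}(w)$ if $w(j)\le2n-j$, and $d_j(w)\le d_{j-1}(w)$ otherwise. Hence the least $j$ with $d_j(w)\ge2$ also satisfies $w(j)\le2n-j$. Take the largest $j$ with these two properties. If $w(j+1)<w(j)$, then $j+1$ has both properties as well. Therefore $w(j)<w(j+1)$.
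\end{proof}

\section{Isomorphisms of intervals}\label{se:iso}

Throughout this section, $f:I(w)\to I(w')$ is a poset isomorphism. It preserves ranks, and $C(f(x))=f(C(x))$. We first show that compatibility with conjugations can be tested on the minimum and the atoms.

\begin{prop}\label{pr:propagate}
Let $s$ be a descent of $w$, and let $s'\in S$. If
\begin{equation}\label{eq:inter}
f(x^s)=f(x)^{s'}
\end{equation}
holds for all $x\in I(w)$ with $\rho(x)\le1$, then it holds for all $x\in I(w)$.
\end{prop}

\begin{proof}
The left side is defined by Lemma~\ref{le:lift}(i). For any generator $t$ and any $x\in F$ with $\rho(x)\ge2$, Lemma~\ref{le:lift} and Proposition~\ref{pr:covers} give the following:
\begin{enumerate}[(a)]
\item If $x^t\prec x$, then $x\in U_t(x)$.
\item If $x^t=x$, then $U_t(x)=\emptyset$.
\item If $x^t\succ x$, then $U_t(x)$ is nonempty and does not contain $x$, and $x^t$ is the only $z\in F$ with $C(z)=\{x\}\cup U_t(x)$.
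\end{enumerate}
In particular, $U_t(x)$ tells us which case occurs.

Let $x\in I(w)$ have rank at least two, and assume \eqref{eq:inter} in smaller ranks. Then $f(U_s(x))=U_{s'}(f(x))$, so the pairs $(x,s)$ and $(f(x),s')$ fall under the same case. In case (a), apply \eqref{eq:inter} to $x^s$. In case (b), both sides of \eqref{eq:inter} equal $f(x)$. In case (c), both sides cover exactly the elements of $\{f(x)\}\cup U_{s'}(f(x))$, so they are equal.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{pr:wide}
If $w$ is wide, then there are a descent $s$ of $w$ and a descent $s'$ of $w'$ such that $f(x^s)=f(x)^{s'}$ for all $x\in I(w)$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:wide}(iii), $w$ has a descent $s\in\{s_j,s_{2n-j}\}$ with $2\le j\le n$ and $d_j(w)\ge2$. It suffices to find $s'\in S$ satisfying \eqref{eq:inter} in ranks zero and one. Indeed, \eqref{eq:inter} then holds everywhere, and taking $x=w$ shows that $s'$ is a descent of $w'$.

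By Lemma~\ref{le:wide}(i), the atoms of $F$ are the $\sigma_i$, and the elements of rank two are $c$ and the products $\sigma_i\sigma_k$ with $i\ne k$. Each product covers two atoms, whereas $c$ covers only $\sigma_{n-1}$ by Lemma~\ref{le:lift}(iii). Consequently, $f(x)\in\Sn$ if and only if $x\in\Sn$, and
\begin{equation}\label{eq:c}
w\notin\Sn\quad\Longrightarrow\quad f(c)=c\ \text{ and }\ f(\sigma_{n-1})=\sigma_{n-1}.
\end{equation}
Conjugation by $s_n$ sends $\sigma_{n-1}$ to $c$ and fixes $e$ and the other atoms. So if $j=n$, we can take $s'=s_n$ by \eqref{eq:c}.

Assume $j<n$. Then $\sigma_j=e^s\in I(w)$; write $f(\sigma_j)=\sigma_k$. We have two candidates for $s'$, namely $s_k$ and $s_{2n-k}$, which act on $\Sn$ as in \eqref{eq:sides}. Both satisfy \eqref{eq:inter} for $x=e$ and $x=\sigma_j$. If $x\in I(w)$ is another atom, then $f(x^s)$ covers $f(x)$ and $\sigma_k$, so
\begin{equation}\label{eq:two}
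f(x^s)\in\{f(x)\sigma_k,\ \sigma_kf(x)\}.
\end{equation}
Thus at least one candidate works for $x$, and both do unless $f(x)=\sigma_{k\pm1}$. It remains to find a single candidate that works for these exceptional atoms, of which there are at most two.

If $j=n-1$, then $w\notin\Sn$ by \eqref{eq:d}, and $k=n-1$ by \eqref{eq:c}. There is at most one exceptional atom, and we are done.

If $j\le n-2$, then $g_j\preceq w$ by Lemma~\ref{le:wide}(ii). In $I(g_j)$, the atom $\sigma_j$ has two common upper covers with each of $\sigma_{j-1}$ and $\sigma_{j+1}$. It follows that $f$ maps these two atoms to $\sigma_{k-1}$ and $\sigma_{k+1}$ in some order. It also follows that, in a reduced word for $f(g_j)\in\Sn$, each of the letters $\sigma_{k\pm1}$ occurs both before and after some $\sigma_k$. The word has four letters, so $f(g_j)=g_k$.

Now consider $h=(\sigma_{j-1}\sigma_{j+1})^s\preceq g_j$. Its image has length three and lies below $g_k$ and above three atoms. Hence $f(h)$ is $\sigma_{k-1}\sigma_{k+1}\sigma_k$ or $\sigma_k\sigma_{k-1}\sigma_{k+1}$. Choose the candidate $s'$ for which $f(h)=(\sigma_{k-1}\sigma_{k+1})^{s'}$. For $x=\sigma_{j\pm1}$ we have $x^s\preceq h$, and of the two elements in \eqref{eq:two} only $f(x)^{s'}$ lies below $f(h)$. So $s'$ works for both exceptional atoms.
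\end{proof}

The hypothesis of width cannot be dropped. For $w=\sigma_1\sigma_2\sigma_3\sigma_4$, the poset $I(w)$ is a Boolean lattice, and the automorphism exchanging $\sigma_1$ with $\sigma_2$ and $\sigma_3$ with $\sigma_4$ admits no such pair $s,s'$.

\section{KLV polynomials}\label{se:KLV}

Only the narrow elements remain, and for them the recurrence can be solved. Given $u\preceq w$ in $\Sn$, let $m(u,w)$ be the number of indices $j$ such that
\[
\sigma_j\sigma_{j+1}\preceq w,\qquad\sigma_{j+1}\sigma_j\preceq w,\qquad\sigma_j\not\preceq u,\qquad\sigma_{j+1}\not\preceq u.
\]
Equivalently, $m(u,w)$ counts the pairs of atoms, neither of them below $u$, that have two common upper covers in $I(w)$. It is therefore preserved by isomorphisms.

\begin{lem}\label{le:narrow}
If $w$ is narrow, $u\preceq w$ and $m=m(u,w)$, then
\[
Q_{u,w}=(q-1)^{\rho(w)-\rho(u)-2m}(q^2-q+1)^m.
\]
\end{lem}

\begin{proof}
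We view all elements as permutations of $[n]$ and induct on $\rho(w)$, the case $w=e$ being trivial. By \eqref{eq:sides}, the recurrence \eqref{eq:Q} can be applied with multiplication on either side. Let $k$ be the least point moved by $w$, and put $\sigma=\sigma_k$ and $G=\langle\sigma_{k+1},\dots,\sigma_{n-1}\rangle$.

Let $x\preceq w$ with $x\notin G$. Then $x$ fixes $1,\dots,k-1$ and moves $k$. Since $x$ is narrow, \eqref{eq:d} shows that $x(k)$ and $x(k+1)$ do not both exceed $k+1$. Hence $x(k)=k+1$, $x(k+1)=k$ or $x(k+1)=k+1$. Accordingly, $x$ is $\sigma v$, $v\sigma$ or $\sigma v\sigma$ with $v\in G$. Lengths add in these products; in the last one this is because $x(k)>x(k+1)$. This description applies in particular to $w$.

\smallskip
\noindent\textbf{Case 1:} $w=v\sigma$; the case $w=\sigma v$ is symmetric. Here $u$ is $u_0$ or $u_0\sigma$ for some $u_0\preceq v$. By \eqref{eq:Q}, $Q_{u,w}$ equals $(q-1)Q_{u_0,v}$ or $Q_{u_0,v}$, respectively. As $m(u,w)=m(u_0,v)$, the formula follows.

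\smallskip
\noindent\textbf{Case 2:} $w=\sigma v\sigma$. Then $\sigma_{k+1}\preceq v$, because $v$ does not commute with $\sigma$. So both $\sigma\sigma_{k+1}$ and $\sigma_{k+1}\sigma$ lie below $w$.

If $u\notin G$, then multiplication by $\sigma$ on one of the sides lowers $u$. By symmetry, assume $u\sigma\prec u$. Then $u\sigma\preceq\sigma v$ and $Q_{u,w}=Q_{u\sigma,\sigma v}$. Moreover $m(u,w)=m(u\sigma,\sigma v)$, since the index $k$ contributes to neither number.

If $u\in G$, then $u\preceq v$, and two applications of \eqref{eq:Q} give
\[
Q_{u,w}=qQ_{u\sigma,\sigma v}+(q-1)^2Q_{u,v}.
\]
When $\sigma_{k+1}\preceq u$, the element $\sigma_{k+1}\sigma$ lies below $u\sigma$ but not below $\sigma v$. So the first term vanishes, and $m(u,w)=m(u,v)$. Otherwise $u\sigma=\sigma u$, the first term is $qQ_{u,v}$, and $m(u,w)=m(u,v)+1$. In each situation the formula follows by induction.
\end{proof}

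We can now combine the two halves of the dichotomy.

\begin{theorem}\label{th:final}
If $f:I(w)\to I(w')$ is a poset isomorphism, then
\[
Q_{u,v}=Q_{f(u),f(v)}\qquad\text{and}\qquad P_{u,v}=P_{f(u),f(v)}
\]
whenever $u\preceq v\preceq w$.
\end{theorem}

\begin{proof}
By the characterisation of the KLV polynomials through \eqref{eq:P}, it suffices to treat $Q$. We induct on $\rho(w)$. For $v\prec w$, restrict $f$ to $I(v)$. So let $v=w$.

If $w$ and $w'$ are both narrow, Lemma~\ref{le:narrow} applies. Otherwise we may assume that $w$ is wide, after replacing $f$ by $f^{-1}$ if necessary. Take $s$ and $s'$ from Proposition~\ref{pr:wide}, and use \eqref{eq:Q} to expand $Q_{u,w}$ with $s$ and $Q_{f(u),w'}$ with $s'$. Since $f(u^s)=f(u)^{s'}$ and $f(w^s)=(w')^{s'}$, the same line of \eqref{eq:Q} is used in both expansions. Corresponding terms either both vanish, because their first index is not below their second, or agree by induction.
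\end{proof}

An isomorphism $[u,w_0]\to[u',w_0]$ in $\br(F_{2n})$ is the same thing as an isomorphism $I(u)\to I(u')$, so Theorem~\ref{th:main} follows.

\end{document}
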